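\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{con}{Conjecture}
\newtheorem*{thK}{Theorem}
\newtheorem*{th51}{Theorem 5.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_p}
\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of the existence of non-inner automorphisms of order $p$ in finite $p$-groups of small coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komma proved that, for $p\ge 5$, a finite nonabelian $p$-group $G$ of coclass $4$ or $5$ has a non-inner automorphism of order $p$ fixing $G^p\gamma_3(G)$ or $G^p\gamma_4(G)$, respectively, elementwise. We give a short proof based on a dimension count in a group algebra. It shows that $G^p\gamma_3(G)$ can be fixed in both cases, and more generally whenever $p$ is odd and the coclass is at most $(p^2-4p+5)/2$.
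\end{abstract}

\end{frontmatter}

\section{Introduction}

Gasch\"utz \cite{GW} showed that a finite nonabelian $p$-group always has a non-inner automorphism whose order is a power of $p$. Berkovich \cite[Problem 4.13]{MK} asked whether the order can be taken to be $p$.

\begin{con}
If $G$ is a finite nonabelian $p$-group, then some automorphism of $G$ of order $p$ is not inner.
\end{con}

The conjecture was first verified for special classes, among them regular groups \cite{PS80,DS}, groups of class $2$ or $3$ \cite{LH,A07,AGW13}, groups with powerful central quotient \cite{A10}, groups of coclass $2$ \cite{AGMG14}, and groups of coclass $3$ with $p\ne3$ \cite{MLM}. Many of these results also name a large subgroup that the automorphism fixes. This is true of the following theorem of Komma \cite[Theorem 5.4]{K}.

\begin{thK}
Suppose that $G$ is a finite nonabelian $p$-group with $p\ge5$. There is a non-inner automorphism of $G$ of order $p$ that fixes $G^p\gamma_3(G)$ elementwise if the coclass is $4$, and one that fixes $G^p\gamma_4(G)$ elementwise if the coclass is $5$.
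\end{thK}

K{\i}zmaz \cite{Kiz} has recently proved the conjecture for all $p$-groups. For odd $p$ his automorphism fixes a maximal normal elementary abelian subgroup, or a hyperplane of one. His main theorems make no assertion about $G^p\gamma_3(G)$ or $G^p\gamma_4(G)$, so they do not contain the statement above.

Our objective is a short proof of Komma's theorem. We obtain it in the following stronger form, in which the bound on the coclass is $5$ for $p=5$, $13$ for $p=7$, and $41$ for $p=11$.

\begin{th51}
Let $p$ be odd and let $G$ be a finite nonabelian $p$-group of coclass at most $(p^2-4p+5)/2$. Then some non-inner automorphism of $G$ of order $p$ fixes $G^p\gamma_3(G)$ elementwise.
\end{th51}

The proof in \cite{K} begins with the known cases of the conjecture. It then estimates the terms $Z_i(G)$, $i\le5$, one after another, by evaluating derivations on the relators of groups of order $p^3$ and $p^4$. We replace these calculations by one inequality, Lemma \ref{L:growth}, which bounds all the terms at once. No known case of the conjecture is used. Beyond elementary facts, we quote only Jennings' formula and the theorem of Lubotzky and Mann on subgroups of powerful groups.

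Several ingredients come from earlier work. The count in Lemma \ref{L:growth} is a dual form of the standard proof of the Golod--Shafarevich inequality (see \cite{Roq}). The embedding used there is classical. Both this embedding and the bound on derivations in the proof of Proposition \ref{P:growth} appear, in closely related forms, in Ma and Xu \cite{MX} and in \cite{Kiz}. Lemmas \ref{L:frattini} and \ref{L:two} are essentially due to Deaconescu and Silberberg \cite{DS} and to Abdollahi and Ghoraishi \cite{AG17}, respectively, and we prove both in full. Our proof of the first works inside $Z_2(G)$, as do \cite{SG14,SGK} and \cite[Lemma 4.1]{K}. Our proof of the second uses a derivation that is nontrivial on a commutator, as in \cite[Theorem 4.2]{K}. The contribution here is to combine the Golod--Shafarevich count with Jennings' formula to bound the coclass.

Section 2 contains the dimension count, and Section 3 applies it to self-centralizing normal subgroups. Section 4 treats groups with two generators. Theorem \ref{th:main} is proved in Section 5.

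Throughout, $p$ is an odd prime and all groups are finite. We write $\Phi(G)$, $Z_i(G)$, $\gamma_i(G)$ and $d(G)$ for the Frattini subgroup, the terms of the upper and lower central series, and the minimal number of generators. The subgroups $G^p$ and $\Omega_1(G)$ are generated by the $p$th powers and by the elements of order $p$. We put $[g,h]=g^{-1}h^{-1}gh$. A group of order $p^m$ and class $c$ has coclass $m-c$.

\section{Modules and derivations}

Let $Q$ be a $p$-group, let $R=\F Q$, and let $I$ be the augmentation ideal of $R$. Modules are finite right $R$-modules, written additively in this section. For a module $X$ and $n\ge0$, put
\[
X_n=\{x\in X\mid xI^n=0\},\qquad c_n(Q)=\dim I^n/I^{n+1}.
\]
Thus $X_1$ is the space of fixed points of $Q$, and it meets every nonzero submodule nontrivially. We denote by $Z^1(Q,X)$ the space of derivations, that is, of maps $\delta:Q\to X$ with $\delta(gh)=\delta(g)h+\delta(h)$.

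\begin{lemma}\label{L:growth}
Let $A$ be a module with $\dim Z^1(Q,A)\le\dim A$, and put $s=\dim A_1$. Then $\dim A_{n+1}\ge s\,c_n(Q)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $E$ be the module of all linear maps $f:R\to\F^s$, with action $(fr)(r')=f(rr')$. Then $E_n$ consists of the maps vanishing on $I^n$, so
\[
\dim E_n=s\dim R/I^n .
\]
Every module $X$ with $\dim X_1\le s$ embeds in $E$. Indeed, take a linear map $\pi:X\to\F^s$ that is injective on $X_1$, and send $x$ to the map $r\mapsto\pi(xr)$. This is a module homomorphism. Its kernel meets $X_1$ trivially and is therefore zero.

We may thus assume that $A\subseteq E$, and then $A_1=E_1$ by dimension. Define $B$ by $B/A=(E/A)_1$. Each $b\in B$ gives a derivation $g\mapsto b(g-1)$ with values in $A$. The resulting linear map $B\to Z^1(Q,A)$ has kernel $E_1$, so
\[
\dim B\le s+\dim Z^1(Q,A)\le s+\dim A.
\]
Hence $\dim(E/A)_1\le s$, and $E/A$ also embeds in $E$. In other words, $A$ is the kernel of an endomorphism $\theta$ of $E$.

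If $f\in E_{n+1}$, then $fI^n\subseteq E_1\subseteq A$, and so $\theta(f)I^n=0$. Therefore $\theta$ maps $E_{n+1}$ into $E_n$, with kernel $A_{n+1}$. It follows that
\[
\dim A_{n+1}\ge\dim E_{n+1}-\dim E_n=s\,c_n(Q).\qedhere
\]
\end{proof}

We need the following special case of Jennings' formula.

\begin{theorem}[Jennings \cite{J}]\label{th:J}
Let $Q$ have exponent $p$ and class at most $2$, with $|Q/\gamma_2(Q)|=p^d$ and $|\gamma_2(Q)|=p^e$. Then
\[
\sum_{n\ge0}c_n(Q)t^n=(1+t+\dots+t^{p-1})^d\,(1+t^2+\dots+t^{2(p-1)})^e.
\]
\end{theorem}

\begin{corollary}\label{cr:count}
\begin{itemize}
\item[$(i)$] If $Q$ is elementary abelian of rank $2$, then $c_2(Q)=3$.
\item[$(ii)$] If $Q$ is extra-special of order $p^3$ and exponent $p$, or elementary abelian of rank at least $3$, then $c_{2p-4}(Q)\ge(p^2-1)/2$.
\end{itemize}
\end{corollary}

\begin{proof}
Part $(i)$ is immediate. For $(ii)$, let $i,j,k$ range over $\{0,\dots,p-1\}$.

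In the extra-special case, $c_{2p-4}(Q)$ is the number of solutions of $i+j+2k=2p-4$. There are $(p^2+1)/2$ pairs $(i,j)$ with even sum, and each of them except $(p-1,p-1)$ gives one solution.

In the elementary abelian case, $c_{2p-4}(Q)$ is at least the number of solutions of $i+j+k=2p-4$. These correspond to the pairs with $p-3\le i+j\le2p-4$. Their number is $p^2-\binom{p-2}{2}-3=(p^2+5p-12)/2$, which is at least $(p^2-1)/2$.
\end{proof}

\section{Useful reductions}

For the rest of the paper $G$ is a finite nonabelian $p$-group, and we write
\[
\Phi=\Phi(G),\qquad K=G^p\gamma_3(G)\le\Phi,\qquad p^s=|\Omega_1(Z(G))|.
\]
Note that $s\ge1$. Normal elementary abelian subgroups of $G$ are modules under conjugation, and we write them multiplicatively.

\begin{definition}
The group $G$ satisfies \emph{Hypothesis $A$} if it has no non-inner automorphism of order $p$ fixing $K$ elementwise.
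\end{definition}

The next lemma is the usual passage from derivations to automorphisms.

\begin{lemma}\label{L:inner}
Assume Hypothesis $A$. Let $K\le N\unlhd G$, and let $A\le Z(N)$ be an elementary abelian normal subgroup of $G$. For each $\delta\in Z^1(G/N,A)$ there is $u\in C_G(N)$ such that $\delta(gN)=[g,u]$ for all $g\in G$.
\end{lemma}

\begin{proof}
The map $\alpha(g)=g\,\delta(gN)$ is an endomorphism of $G$ fixing $N$ elementwise. As $A\le N$, we have $\alpha^k(g)=g\,\delta(gN)^k$, so $\alpha^p=1$. By hypothesis $\alpha$ is conjugation by some element $u$, and this element has the stated properties.
\end{proof}

\begin{prop}\label{P:growth}
Assume Hypothesis $A$. Let $K\le N\unlhd G$ with $C_G(N)\le N$, and put $A=\Omega_1(Z(N))$. Then
\[
|A\cap Z_{n+1}(G)|\ge p^{\,s\,c_n(G/N)}\qquad\text{for all }n\ge0.
\]
\end{prop}

\begin{proof}
We have $Z(G)\le C_G(N)=Z(N)$. Consider the abelian group
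\[
U=\{u\in Z(N)\mid [G,u]\le A\}.
\]
Sending $u$ to the derivation $gN\mapsto[g,u]$ defines a homomorphism $U\to Z^1(G/N,A)$ with kernel $Z(G)$. It is onto by Lemma \ref{L:inner}. Since $Z^1(G/N,A)$ is elementary abelian, the $p$th power map sends $U$ into $Z(G)$, and the kernel of this map lies in $A$. Hence $|U|\le|A|\,|Z(G)|$, and so
\[
|Z^1(G/N,A)|=|U:Z(G)|\le|A|.
\]
Thus Lemma \ref{L:growth} applies with $Q=G/N$. The element $g-1$ acts on $A$ by $a\mapsto[a,g]$, so $A_n=A\cap Z_n(G)$ for all $n$. In particular $A_1=\Omega_1(Z(G))$ has dimension $s$, and the result follows.
\end{proof}

We now check that the proposition applies to $N=\Phi$.

\begin{lemma}\label{L:frattini}
Under Hypothesis $A$, we have $C_G(\Phi)\le\Phi$.
\end{lemma}

\begin{proof}
Since $G$ is nonabelian, $Z(G)\cap\Phi\ne1$. For an element $z$ of order $p$ in this group, put
\[
V_z=\{u\in G\mid[G,u]\le\langle z\rangle\}.
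\]
For $u\in V_z$, the map $g\mapsto[g,u]$ is a homomorphism $G\to\langle z\rangle$. By Lemma \ref{L:inner} with $N=\Phi$, every homomorphism $G\to\langle z\rangle$ has this form. The kernels of these homomorphisms intersect in $\Phi$, so $C_G(V_z)=\Phi$. It is therefore enough to prove that $V_z\le\Phi$, for then $C_G(\Phi)\le C_G(V_z)=\Phi$.

If $Z(G)\cap\Phi$ is not cyclic, it contains an element $z'\notin\langle z\rangle$ of order $p$. Then $[V_z,V_{z'}]\le\langle z\rangle\cap\langle z'\rangle=1$, so $V_z\le C_G(V_{z'})=\Phi$.

Now let $Z(G)\cap\Phi$ be cyclic, and suppose that $V_z\not\le\Phi=C_G(V_z)$. Choose $u,v\in V_z$ that do not commute. As $[g,u^p]=[g,u]^p=1$ for all $g$, and likewise for $v$, both $u^p$ and $v^p$ lie in the cyclic $p$-group $Z(G)\cap\Phi$. Interchanging $u$ and $v$ if necessary, we may assume that $u^p=v^{pk}$ for some $k$. Put $a=uv^{-k}\in V_z$. Since $p$ is odd and $[u,v]$ is central of order $p$, we have $a^p=1$. Also $[a,v]=[u,v]\ne1$.

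The subgroup $M=C_G(a)$ is the kernel of $g\mapsto[g,a]$, so it has index $p$, and $v\notin M$. The group $\langle a,z\rangle$ is elementary abelian, normal in $G$ and central in $M$. Moreover,
\[
a\,a^v\cdots a^{v^{p-1}}=a^p[a,v]^{\binom p2}=1,
\]
so there is a derivation $G/M\to\langle a,z\rangle$ sending $vM$ to $a$. By Lemma \ref{L:inner}, $a=[v,w]$ for some $w\in G$. But $v\in V_z$, so $a\in\langle z\rangle$ is central. This contradicts $[a,v]\ne1$.
\end{proof}

\section{Finite $p$-groups having two generators}

When $d(G)=2$, the quotient $G/\Phi$ is too small for our purpose, and we pass to $G/K$. Recall that $G$ is \emph{powerful} if $\gamma_2(G)\le G^p$.

\begin{theorem}[Lubotzky and Mann \cite{LM}; see {\cite[Theorem 2.9]{DDMS}}]\label{th:LM}
If $H$ is a subgroup of a powerful finite $p$-group $G$, then $d(H)\le d(G)$.
\end{theorem}

\begin{lemma}\label{L:two}
Assume Hypothesis $A$, and let $d(G)=2$. Then $G/K$ is extra-special of order $p^3$ and exponent $p$, and $C_G(K)\le K$.
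\end{lemma}

\begin{proof}
Put $B=\Omega_1(Z(\Phi))$. By Lemma \ref{L:frattini}, Proposition \ref{P:growth} and Corollary \ref{cr:count}$(i)$, we have $|B|\ge p^{3s}$. Thus $d(B)\ge3$, and $G$ is not powerful by Theorem \ref{th:LM}. So $G/G^p$ is nonabelian, and hence so is its largest quotient of class at most $2$, namely $Q=G/K$. The free group of rank $2$ in the variety of groups of class at most $2$ and exponent $p$ is extra-special of order $p^3$. Being a nonabelian quotient of it, $Q$ is this free group. In particular, $Z(Q)=\gamma_2(Q)=\Phi/K$ has order $p$.

We next find an element of $\Phi$ that centralizes $K$ but not $\Phi$. Since $|B\cap K|\ge p^{3s-1}>p^s$, the normal subgroup $B\cap K$ is not central in $G$. Hence neither is
\[
A=B\cap K\cap Z_2(G)\le Z(K).
\]
Choose $a\in A$ and generators $x,y$ of $G$ with $[a,y]\ne1$, and let bars denote images in $Q$.

In the semidirect product $Q\ltimes A$, both $\gamma_2(Q)$ and $[A,Q]$ are central, because $A\le Z(\Phi)\cap Z_2(G)$. So $Q\ltimes A$ has class $2$. It is generated by elements of order $p$, and $p$ is odd, so it has exponent $p$. By the freeness of $Q$, the assignment $\bar x\mapsto\bar xa$, $\bar y\mapsto\bar y$ extends to a homomorphism $Q\to Q\ltimes A$. This has the form $q\mapsto q\,\delta(q)$ with $\delta\in Z^1(Q,A)$. From $[\bar xa,\bar y]=[\bar x,\bar y][a,y]$ we get $\delta([\bar x,\bar y])=[a,y]\ne1$.

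Lemma \ref{L:inner} now gives $u\in C_G(K)$ with $\delta(\bar g)=[g,u]$ for all $g$. This element does not commute with $[x,y]\in\Phi$. Also $[G,u]\le A\le K$, so $\bar u\in Z(Q)$, that is, $u\in\Phi$.

Suppose finally that $C_G(K)\not\le K$. Then $C_G(K)K/K$ is a nontrivial normal subgroup of $Q$, so it contains $Z(Q)$. Thus $\Phi=K\langle w\rangle$ for some $w\in C_G(K)$, and this forces $w\in Z(\Phi)$. Hence $u$ commutes with $w$ as well as with $K$. It therefore centralizes $\Phi$, a contradiction.
\end{proof}

\section{Existence of a non-inner automorphism of order $p$ in finite $p$-groups of small coclass}

\begin{theorem}\label{th:main}
Let $p$ be odd and let $G$ be a finite nonabelian $p$-group of coclass at most $(p^2-4p+5)/2$. Then some non-inner automorphism of $G$ of order $p$ fixes $G^p\gamma_3(G)$ elementwise.
\end{theorem}

\begin{proof}
Suppose not, so that Hypothesis $A$ holds. Put $N=\Phi$ if $d(G)\ge3$, and $N=K$ if $d(G)=2$. By Lemmas \ref{L:frattini} and \ref{L:two}, we have $C_G(N)\le N$, and $G/N$ is one of the groups in Corollary \ref{cr:count}$(ii)$. Proposition \ref{P:growth} with $n=2p-4$ shows that the normal subgroup $L=\Phi\cap Z_{2p-3}(G)$ has order $p^\ell$ with $\ell\ge(p^2-1)/2$.

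Write $|G/L|=p^m$. Since $L\le\Phi$, we have $m\ge2$, so $G/L$ has class at most $m-1$. Hence $G$ has class at most $(m-1)+(2p-3)$. Its coclass is therefore at least
\[
(m+\ell)-(m+2p-4)\ \ge\ \frac{p^2-1}{2}-2p+4\ =\ \frac{p^2-4p+7}{2},
\]
contrary to assumption.
\end{proof}

Komma's theorem is a special case.

\begin{corollary}
Let $p\ge5$, and let $G$ be a finite nonabelian $p$-group of coclass at most $5$. Then some non-inner automorphism of $G$ of order $p$ fixes $G^p\gamma_3(G)$, and hence also $G^p\gamma_4(G)$, elementwise.
\end{corollary}

\begin{proof}
For $p\ge5$ we have $(p^2-4p+5)/2=((p-2)^2+1)/2\ge5$, so Theorem \ref{th:main} applies.
\end{proof}

\end{document}
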